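\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,paralist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{cnvt}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sl}{\mathrm{S}}
\newcommand{\Pm}{\mathrm{Pr}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wt}{\widetilde}
\newcommand{\Defn}[1]{\textbf{#1}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Lk}{lk}
\DeclareMathOperator{\St}{st}
\DeclareMathOperator{\Tor}{Tor}

\title{Stability in the generalized lower bound theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $2\le k\le d/2$. We show that a simplicial $(d-1)$-sphere is $(k-1)$-stacked away from a set of at most $(d+2)g_k$ vertices if $d>2k$, and at most $(3d+4)g_k$ vertices if $d=2k$. The first bound is sharp. This strengthens Adiprasito's quantitative lower bound theorem and extends it to the middle degree, where the face numbers of links do not detect stackedness. There are three main consequences.
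\begin{compactitem}[$\circ$]
\item Every simplicial $d$-polytope has a triangulation in which the number of interior faces of dimension $\le d-k$ is bounded by a polynomial in $g_k$, independently of the number of vertices.
\item A sphere without missing faces of dimension $\ge d-k$ has at most $(3d+4)g_k$ vertices.
\item The classification of spheres with $g_k=1$ by Novik and Zheng is completed.
\end{compactitem}
\end{abstract}

\maketitle

\section*{Introduction}

The generalized lower bound theorem ties a number to a shape. For a simplicial $d$-polytope $P$ and $2\le k\le d/2$, one has $g_k(P)\ge0$ \cite{Stanley80}, with equality exactly when $P$ can be triangulated without interior faces of dimension $\le d-k$ \cite{MW,MN}. This paper asks how much of that triangulation survives when $g_k$ is positive, but small compared to the size of~$P$.

Adiprasito \cite{Adi} gave a homological answer. His quantitative lower bound theorem singles out a set of at most
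\begin{equation}\label{eq:old}
(k+1)g_{k+1}+(d+1-k)g_k
\end{equation}
exceptional vertices, those whose links have $g_k>0$. If $g_{k+1}\ge0$, then every induced subcomplex of $\partial P$ containing them has trivial homology in dimension $k-1$ \cite[Theorems 3.1 and 6.9]{Adi}. For $d=2k$ the set is always empty, and $g_{k+1}=-g_k$, so the homological conclusion is only available when $g_k=0$.

Other results concern small $k$, small $g_k$, or spheres without large missing faces. Swartz \cite{Swartz08} proved that manifolds of given dimension and bounded $g_2$ fall into finitely many PL types. Extending work of Nevo and Novinsky \cite{NN}, Novik and Zheng \cite{NZ1} classified the spheres with $g_k=1$ and no missing faces of dimension $>d-k$, except when $d=2k\ge8$ and there is no missing $k$-face. They also gave lower bounds on the $g$-numbers of spheres without large missing faces \cite{NZ2}. Two tasks remain, namely to
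\begin{compactenum}[\rm (A)]
\item find an exceptional set of size linear in $g_k$ alone that is meaningful also for $d=2k$, and to
\item pass from homology to an actual triangulation of $P$.
\end{compactenum}

We carry out both. Call a vertex tame if the $k$-clique complex looks, at that vertex, as it would if $g_k$ were zero. Theorem~\ref{thm:main} states that at most $(d+2)g_k$ vertices fail to be tame if $d>2k$, and at most $(3d+4)g_k$ if $d=2k$. Theorem~\ref{thm:stab} then provides a triangulation of $P$ with at most $c\,g_k^{\,c}$ interior faces of dimension $\le d-k$, where $c=c(d)$; no triangulation has fewer than $g_k$. Theorem~\ref{thm:one} settles the case left open in \cite{NZ1}.

The main work is for $d=2k$. There, the Lefschetz element can be inverted in the middle degree of each vertex star. This turns linear forms into operators, and the link is stacked exactly when these operators commute. For two fixed linear forms, the commutators at all vertices take their values in a single space of dimension at most $3g_k$, and this is what limits their number.

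\section{Reminder: Clique complexes and stacked spheres}

By a \Defn{sphere} we mean a simplicial $\mathbb Z/2$-homology sphere: the link of every face, the empty one included, has the $\mathbb Z/2$-homology of a sphere of the appropriate dimension. This class contains all triangulated spheres and is closed under taking links, and its members are also homology spheres over $\R$. From now on homology has real coefficients. We write $g_j=h_j-h_{j-1}$, and $\Delta_W$ for the subcomplex induced on $W$. A \Defn{missing face} is a minimal nonface. The \Defn{$k$-clique complex} $\Cl_k\Delta$ consists of the vertex sets whose subsets of cardinality $\le k$ all lie in $\Delta$.

A \Defn{homology $D$-ball} with boundary a $(D-1)$-sphere $\Lambda$ is a $D$-dimensional complex $B\supset\Lambda$ in which $\Lk_\sigma B$ is acyclic for $\sigma\in\Lambda$, and has the homology of a $(D-\#\sigma)$-sphere for the other, \Defn{interior}, faces $\sigma$. It is Cohen--Macaulay, so $h_j(B)\ge0$. The Dehn--Sommerville relations give (cf.\ \cite{McM,Stanley96})
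\begin{equation}\label{eq:DS}
\begin{gathered}
\#\{\text{interior $(D-k)$-faces of }B\}=\sum_{j\ge k}\binom jk h_j(B),\\
g_k(\Lambda)=h_k(B)-h_{D+1-k}(B).
\end{gathered}
\end{equation}
The ball is \Defn{$(k-1)$-stacked} if it has no interior faces of dimension $\le D-k$. (In \cite{Adi} this is called $k$-stacked.) As all spheres have the Lefschetz property, recalled below, the theorem of Murai and Nevo reads as follows.

\begin{thm}[{\cite[Theorem 1.3 and Remark 2.2]{MN}}]\label{thm:MN}
Let $\Lambda$ be a $(D-1)$-sphere with $g_k(\Lambda)=0$, where $2k\le D$. Then $\Cl_k\Lambda$ is a $(k-1)$-stacked homology $D$-ball with boundary $\Lambda$.
\end{thm}

\begin{cnvt}
Throughout, $\Delta$ is a $(d-1)$-sphere on the vertex set $V$, we have $2\le k\le d/2$, and $K:=\Cl_k\Delta$. Unless another complex is named, $h_j$ and $g_j$ refer to $\Delta$.
\end{cnvt}

A vertex $v$ is \Defn{tame} if $\Lk_vK$ is a $(k-1)$-stacked homology $(d-1)$-ball with boundary $\Lk_v\Delta$, and \Defn{wild} otherwise. Let $\E$ be the set of wild vertices, and let
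\[L\ :=\ \Delta\cup\bigcup_{v\notin\E}\St_vK\]
be the \Defn{tame part} of $K$. If $v$ is tame and $F\in\St_vK\setminus\Delta$, then $F\setminus v$ is an interior face of $\Lk_vK$. Hence, for every $F\in L\setminus\Delta$,
\begin{equation}\label{eq:size}
\#F\ge d-k+1,\qquad\text{and}\qquad \#F\ge d-k+2\ \text{ unless }F\subset\E.
\end{equation}

\section{Stress spaces and generic cones}

Let $\R[x_v:v\in V]$ act on $\R[y_v:v\in V]$ by $x_v=\partial/\partial y_v$. Fix linear forms
\[\theta_i=\sum_{v\in V}p_i(v)\,x_v,\qquad 0\le i\le d,\]
with coefficients algebraically independent over $\mathbb Q$. Put $\Theta=(\theta_1,\dots,\theta_d)$ and $\omega=\theta_0$. For a complex $\Gamma$ with vertices in $V$, let $\R[\Gamma]$ be its Stanley--Reisner ring and $A(\Gamma):=\R[\Gamma]/(\Theta)$.

Following Lee \cite{Lee}, a \Defn{$j$-stress} on $\Gamma$ is a form of degree $j$ in the $y_v$ that is annihilated by $\Theta$ and whose monomials are supported on faces of $\Gamma$. It is \Defn{primitive}, or affine, if $\omega$ annihilates it too. The spaces $\Sl_j(\Gamma)$ of $j$-stresses and $\Pm_j(\Gamma)$ of primitive $j$-stresses are dual to $A_j(\Gamma)$ and $(A(\Gamma)/\omega A(\Gamma))_j$, respectively. We use three known results.

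\begin{compactenum}[\rm (A)]
\item \emph{The Lefschetz theorem for spheres} \cite{AdiL,PP,APP}, in the form of \cite[Theorem 1.3]{KX}. The ring $A(\Delta)$ is a Poincar\'e duality algebra with Hilbert function $(h_j)$, and
\[\omega:A_{j-1}(\Delta)\longrightarrow A_j(\Delta)\]
is injective for $2j\le d+1$ and surjective for $2j\ge d+1$. (Rescaling the variables reduces to the usual choice $\omega=\sum x_v$.) In particular $\dim\Pm_j(\Delta)=g_j$ for $2j\le d+1$.
\item \emph{McMullen's integral formula} \cite[Proposition 2.3]{Swartz05}. For $2j<d$,
\[\sum_{v\in V}g_j(\Lk_v\Delta)=(j+1)g_{j+1}+(d+1-j)g_j.\]
\item \emph{Partition of unity for primitive stresses} \cite[Section 4 and Appendix]{NZ0}. For $1\le j<d/2$, we have $\Pm_j(\Delta)=\sum_{v\in V}\Pm_j(\St_v\Delta)$.
\end{compactenum}
The last two are needed only in Section~\ref{sec:one}.

Consider now a cone $v*\Lambda$ with vertices in $V$. The forms
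\[\theta_i':=\theta_i-\frac{p_i(v)}{p_d(v)}\,\theta_d\quad(0\le i<d),\qquad \ell:=x_v-\frac{\theta_d}{p_d(v)}\]
do not involve $x_v$, and their remaining coefficients are again algebraically independent. Substituting $\ell$ for $x_v$ gives the usual cone isomorphism
\begin{equation}\label{eq:cone}
A(v*\Lambda)\ \cong\ \R[\Lambda]/(\theta_1',\dots,\theta_{d-1}'),\qquad\omega\mapsto\theta_0'.
\end{equation}
So (A) applies to $A(\St_v\Delta)$, with $d-1$ in place of $d$. On stresses, \eqref{eq:cone} identifies $s$ with $s|_{y_v=0}$.

Let $\mathbb F_v$ be the field generated by the coefficients of the $\theta_i'$. Call a stress $s$ on $v*\Lambda$ \Defn{$v$-rational} if $s|_{y_v=0}$ has coefficients in $\mathbb F_v$. By \eqref{eq:cone}, the spaces $\Sl_j(v*\Lambda)$ and $\Pm_j(v*\Lambda)$ are spanned by $v$-rational stresses, and the actions of $\omega$ and of the $x_w$, $w\ne v$, are defined over $\mathbb F_v$. The next lemma is a variant of the cone lemma of Novik and Zheng \cite[Lemma 3.1]{NZ1}.

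\begin{lem}\label{lem:apex}
If $s$ is a nonzero $v$-rational $j$-stress on $v*\Lambda$, then $x_v^js\ne0$.
\end{lem}

\begin{proof}
As $\theta_ds=0$, we have $x_v^js=\ell^js$. This is $j!$ times the value of the nonzero polynomial $s|_{y_v=0}$ at the coefficients of $\ell$, which are algebraically independent over $\mathbb F_v$.
\end{proof}

\section{The quantitative lower bound theorem (for wild vertices)}

\begin{thm}[Few vertices are wild]\label{thm:main}
Let $\Delta$ be a $(d-1)$-sphere and $2\le k\le d/2$.
\begin{compactenum}[\rm (A)]
\item If $d>2k$, then $\#\E\le(d+2)\,g_k$.
\item If $d=2k$, then $\#\E\le(3d+4)\,g_k$.
\end{compactenum}
\end{thm}

By \eqref{eq:DS}, a vertex whose link has $g_k>0$ is wild. So $\E$ contains the exceptional set of \cite{Adi}, and (A) allows us to replace $g_{k+1}$ by $\min\{g_k,g_{k+1}\}$ in \eqref{eq:old}. Note that $g_{k+1}$ can be of order $g_k^{1+1/k}$.

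We prove (A) now and (B) in Section~\ref{sec:middle}. Stresses in the stars of pairwise nonadjacent vertices, each involving its apex, are linearly independent; this is used in \cite{CN,NZ2}. The following lemma needs no assumption on adjacency.

\begin{lem}[Counting lemma]\label{lem:count}
Let $Z\subset\Pm_{k-1}(\Delta)$ be a subspace and $U\subset V$. Suppose that for each $v\in U$ there is a stress $s_v\in Z$ on $\St_vK$ with $x_v^{k-1}s_v\ne0$. Then
\[\#U\ \le\ g_k+(d+1)\dim Z.\]
\end{lem}

\begin{proof}
The polynomial $y_vs_v$ is supported on $K$ and has degree $k$, so it is supported on $\Delta$. It contains the monomial $y_v^k$, which occurs in no $y_ws_w$ with $w\ne v$. Hence these polynomials span a space $Y$ of dimension $\#U$. Since $\theta_i(y_vs_v)=p_i(v)s_v$, the forms $\theta_0,\dots,\theta_d$ define a linear map $Y\to Z^{d+1}$. Its kernel lies in $\Pm_k(\Delta)$, which has dimension $g_k$.
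\end{proof}

Call $v$ \Defn{stressed} if $\Pm_k(\St_vK)\ne0$. Note that $\Pm_k(\St_vK)\subset\Pm_k(K)=\Pm_k(\Delta)$.

\begin{lem}\label{lem:unstressed}
If $v$ is not stressed, then $g_k(\Lk_v\Delta)=0$ and $\Lk_vK=\Cl_k\Lk_v\Delta$.
\end{lem}

\begin{proof}
The first claim holds because $\Pm_k(\St_v\Delta)\subset\Pm_k(\St_vK)$. For the second, let $C$ be the kernel of $\R[\St_vK]\to\R[\St_v\Delta]$. It vanishes in degrees $<k$, as $K$ and $\Delta$ have the same faces of cardinality $\le k$. Koszul homology therefore gives an exact sequence
\[H_1(\Theta,\omega;\R[\St_v\Delta])_k\longrightarrow C_k\longrightarrow\big(A(\St_vK)/\omega A(\St_vK)\big)_k .\]
The right term is zero by assumption. Since $\Theta$ is regular on $\R[\St_v\Delta]$, the left term is the kernel of $\omega$ on $A_{k-1}(\St_v\Delta)$, which is zero by the Lefschetz theorem. So $C_k=0$, and the two links have the same faces of cardinality $\le k$. Finally, $K$ has no missing faces of cardinality $>k$, so neither has $\Lk_vK$.
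\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(A)}]
As $2k\le d-1$, Lemma~\ref{lem:unstressed} and Theorem~\ref{thm:MN} show that every wild vertex $v$ is stressed. By Lemma~\ref{lem:apex}, there is $t_v\in\Pm_k(\St_vK)$ with $x_v^kt_v\ne0$. So the function $a\mapsto x_v^{k-1}a\,t_v$ on linear forms $a$ is not identically zero. Choose $a$ at which none of these finitely many functions vanishes. Now apply Lemma~\ref{lem:count} with $s_v=a\,t_v$ and $Z=a\,\Pm_k(\Delta)$, a space of dimension at most $g_k$.
\end{proof}

\begin{rem}[Sharpness]\label{rem:sharp}
Let $\sigma^j$ denote the $j$-simplex. The sphere $\partial\sigma^k*\partial\sigma^{d-k}$ has $g_k=1$, and its $k$-clique complex is the full simplex on its $d+2$ vertices. Form a connected sum of $g$ copies in a row, with stacked spheres in between so that the copies are disjoint. This polytopal sphere has $g_k=g$. All $(d+2)g$ vertices of the copies are wild, since their links in $K$ have dimension at least $d$. So (A) is sharp for all $d$, $k$ and $g_k$, and (B) is sharp up to a factor less than $3$.
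\end{rem}

\section{Commuting operators and propagation}

Every $(2k-2)$-sphere $\Lambda$ has $g_k(\Lambda)=0$, but it need not bound a $(k-1)$-stacked ball; the octahedron is an example. For $d=2k$ we thus need a substitute for Theorem~\ref{thm:MN}.

In this section only, $\Theta$ consists of $2k-1$ generic linear forms, $\omega$ is one more, and $A=\R[\Lambda]/(\Theta)$. The map $\omega:A_{k-1}\to A_k$ is bijective, so every linear form $a$ defines an operator
\[X_a:=\omega^{-1}a:\ A_{k-1}\longrightarrow A_{k-1}.\]

\begin{prp}\label{prp:commute}
For a $(2k-2)$-sphere $\Lambda$, the following are equivalent:
\begin{compactenum}[\rm (A)]
\item The operators $X_a$ commute with each other.
\item $\Cl_k\Lambda$ is a $(k-1)$-stacked homology $(2k-1)$-ball with boundary $\Lambda$.
\end{compactenum}
\end{prp}

This plays the role of Green's crystallization principle in \cite{MN} and of the propagation principle in \cite{Adi}. Extending a truncated algebra by commuting operators is familiar from normal form algorithms \cite{Mourrain}. The last step of the proof adapts the use of canonical modules in \cite[Section 5]{MN}; see \cite{BH} for the background.

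\begin{proof}
Let $\OO$ be the polynomial ring on the $n$ vertices of $\Lambda$, and $\bar\OO=\OO/(\Theta)$. Write $B=\Cl_k\Lambda$, $\R[\Lambda]=\OO/I$, $R=\R[B]=\OO/J$ and $C=I/J$. The ideal $J$ is generated by the elements of $I$ of degree $\le k$. So $C$ vanishes in degrees $\le k$, and $R/\Theta R$ agrees with $A$ in these degrees.

If (B) holds, then $\omega$ is a nonzerodivisor on $R/\Theta R$. In this ring $\omega^2X_aX_b\xi=ab\,\xi$ for $\xi\in A_{k-1}$, and (A) follows. Now assume (A).

\smallskip
\textbf{First}, we determine $R/\Theta R$. Let $M_j=A_j$ for $j\le k-1$ and $M_j=A_{k-1}$ for $j\ge k$. Let a linear form $a$ map $M_j$ to $M_{j+1}$ by multiplication if $j<k-1$, and by $X_a$ otherwise. These maps commute: on $M_{k-2}$ because $X_a(b\xi)=\omega^{-1}(ab\xi)$, and in higher degrees by assumption. So $M=\bigoplus M_j$ is a graded $\bar\OO$-module, isomorphic to $A$ in degrees $\le k$.

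Since $X_\omega$ is the identity, $M$ is cyclic and $M/\omega M$ vanishes in degrees $\ge k$. Together with the Lefschetz theorem, the same fact shows that $\omega$ is a nonzerodivisor on $M$. Hence
\begin{equation}\label{eq:reg}
\Tor_i^{\bar\OO}(M,\R)_j=\Tor_i^{\bar\OO/(\omega)}(M/\omega M,\R)_j=0\qquad\text{for }j\ge i+k.
\end{equation}
For $i=1$, this says that the annihilator of $M$ is generated in degrees $\le k$. It therefore equals $J\bar\OO$, that is, $M=R/\Theta R$.

\smallskip
\textbf{Second}, we show that $R$ is Cohen--Macaulay. The Koszul homology $H=H_1(\Theta;R)=\Tor_1^\OO(R,\bar\OO)$ fits into an exact sequence
\[0\longrightarrow H\longrightarrow J/\Theta J\longrightarrow J\bar\OO\longrightarrow0 .\]
Tensoring with $\R$ over $\bar\OO$ gives the exact sequence $\Tor_2^{\bar\OO}(M,\R)\to H\otimes\R\to J\otimes\R$. By \eqref{eq:reg}, $H$ is generated in degrees $\le k+1$. But $\Theta$ is regular on $\R[\Lambda]$, so $H$ is a quotient of $H_1(\Theta;C)$, which vanishes in those degrees. Thus $H=0$, and $(\Theta,\omega)$ is a regular system of parameters for $R$.

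So $R$ is a free module over $T=\R[\Theta,\omega]$, a polynomial ring in $2k$ variables, with generators in degrees $\le k-1$. As $\R[\Lambda]$ has rank $0$ and projective dimension $1$ over $T$, the module $C$ is free of the same rank as $R$. Its generators have degree $\ge k+1$.

\smallskip
\textbf{Finally}, we identify the canonical module of $R$. Write
\[N^\vee=\operatorname{Ext}_\OO^{n-2k}(N,\OO(-1,\dots,-1))\]
for $N=R$ or $C$. As a graded $T$-module, this is $\operatorname{Hom}_T(N,T(-2k))$. So $R^\vee$ vanishes in degrees $\le k$, and $C^\vee$ is generated in degrees $\le k-1$. The ring $\R[\Lambda]$ is its own $\mathbb Z^n$-graded canonical module, so there is a $\mathbb Z^n$-graded exact sequence
\[0\longrightarrow R^\vee\longrightarrow C^\vee\longrightarrow\R[\Lambda]\longrightarrow0 .\]
The map to $\R[\Lambda]$ is bijective in degrees $\le k$. Hence the preimage of $1$ generates $C^\vee$ over $R$. The resulting surjection $R\to C^\vee$ of free $T$-modules of equal rank is an isomorphism, and it identifies $C$ with $R^\vee$.

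By Hochster's formula, the component of $R^\vee$ in the multidegree of $\sigma\in B$ has dimension $\dim\wt H_{2k-1-\#\sigma}(\Lk_\sigma B)$. The same component of $C$ has dimension $0$ if $\sigma\in\Lambda$, and $1$ otherwise. All lower homology of links vanishes by Reisner's criterion. So $B$ is a homology ball with boundary $\Lambda$, and by its definition it has no interior faces of dimension $\le k-1$.
\end{proof}

\section{The middle degree}\label{sec:middle}

Let $d=2k$. For a vertex $v$, let $\omega_v^{-1}$ be the inverse of $\omega:\Sl_k(\St_v\Delta)\to\Sl_{k-1}(\St_v\Delta)$, and put
\[Y^v_a:=a\,\omega_v^{-1}:\ \Sl_{k-1}(\St_v\Delta)\longrightarrow\Sl_{k-1}(\St_v\Delta).\]
Under \eqref{eq:cone}, these are the transposes of the operators $X_a$ of $\Lk_v\Delta$. The local inverses $\omega_v^{-1}$ were used in \cite[Lemma 3.3]{NZ1} to build primitive $k$-stresses on two adjacent stars. We use them to form commutators, in the spirit of Strassen's bound for tensor rank \cite{Strassen}.

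\begin{lem}\label{lem:Z}
For any linear forms $a,b$, there is a subspace $Z(a,b)\subset\Pm_{k-1}(\Delta)$ of dimension at most $3g_k$ that contains $a\,\Pm_k(\Delta)$ and the image of $[Y_a^v,Y_b^v]$ for every vertex $v$.
\end{lem}

\begin{proof}
Consider
\[\mathcal T:=\{(t,\alpha,\beta)\in\Sl_k(\Delta)^3:\ \omega\alpha=at,\ \ \omega\beta=bt\}.\]
Since $\omega:\Sl_k(\Delta)\to\Sl_{k-1}(\Delta)$ is onto, with kernel of dimension $g_k$, we have $\dim\mathcal T=h_k+2g_k$. Let $Z(a,b)$ be the image of $\mathcal T$ under
\[(t,\alpha,\beta)\longmapsto a\beta-b\alpha.\]
Its elements are primitive, as $\omega(a\beta-b\alpha)=abt-bat=0$. The kernel of this map contains $(\omega u,au,bu)$ for every $u\in\Sl_{k+1}(\Delta)$. As $\omega$ is injective on $\Sl_{k+1}(\Delta)$, these triples form a space of dimension $h_{k+1}=h_k-g_k$. So $\dim Z(a,b)\le3g_k$.

The triples $(0,0,\beta)$ yield $a\,\Pm_k(\Delta)$. For $s\in\Sl_{k-1}(\St_v\Delta)$, the triple given by $t=\omega_v^{-1}s$, $\alpha=\omega_v^{-1}at$ and $\beta=\omega_v^{-1}bt$ yields $[Y_a^v,Y_b^v]s$.
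\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(B)}]
To each wild vertex $v$ we attach a stress $s_v(a,b)\in Z(a,b)$ on $\St_vK$, depending polynomially on $(a,b)$, such that $x_v^{k-1}s_v(a,b)$ is not identically zero.

If $v$ is stressed, take $s_v(a,b)=a\,t_v$, with $t_v$ as in the proof of (A).

If $v$ is not stressed, then by Lemma~\ref{lem:unstressed} and Proposition~\ref{prp:commute} the operators of $\Lk_v\Delta$ do not commute. So there are vertices $u,w\ne v$ and a $v$-rational stress $r_v\in\Sl_{k-1}(\St_v\Delta)$ with $[Y^v_{x_u},Y^v_{x_w}]r_v\ne0$. This stress is again $v$-rational, so $x_v^{k-1}$ does not annihilate it, by Lemma~\ref{lem:apex}. Take $s_v(a,b)=[Y_a^v,Y_b^v]r_v$.

Now choose $(a,b)$ with $x_v^{k-1}s_v(a,b)\ne0$ for all $v\in\E$. Lemmas~\ref{lem:count} and~\ref{lem:Z} give $\#\E\le g_k+3(d+1)g_k$.
\end{proof}

\section{Relation to missing faces and induced homology}

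We return to arbitrary $d\ge2k$.

\begin{cor}\label{cor:missing}
Suppose $\Delta$ has no missing faces of dimension $\ge d-k$. Then it has at most $(d+2)g_k$ vertices if $d>2k$, and at most $(3d+4)g_k$ if $d=2k$. In particular, there are finitely many such spheres with given $d$, $k$ and $g_k$.
\end{cor}

\begin{proof}
Suppose $v$ is tame, and let $F$ be a minimal interior face of $\Lk_vK$. Then $F$ is a missing face of $\Lk_v\Delta$ of dimension $\ge d-k$. So $F$ or $F\cup v$ is a missing face of $\Delta$, a contradiction. Hence $\E=V$.
\end{proof}

The threshold is optimal, since the join of $\partial\sigma^{d-k}$ with any $(k-1)$-sphere has $g_k=1$. Under the same hypothesis and for $d>2k$, Novik and Zheng \cite{NZ2} bound $g_k$ below by the independence number of the graph of $\Delta$. For $d=2k+1$ they obtain the better constant $k+2$, and they also have better constants for $g_2$ of flag spheres.

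Next is the announced extension of \cite[Theorem 6.9]{Adi}.

\begin{cor}
Let $\Delta$ be the boundary of a simplicial $d$-polytope. There is a set $\E'$ of at most $(d+2)g_k$ vertices if $d>2k$, and at most $(3d+5)g_k$ if $d=2k$, such that $\wt H_{k-1}(\Delta_W)=0$ whenever $\E'\subset W\subset V$.
\end{cor}

\begin{proof}
Let $v$ be tame. By \eqref{eq:DS}, the Cohen--Macaulay complex $\Lk_vL=\Lk_vK$ has $h_j=0$ for $j\ge k$, so its Stanley--Reisner ring has regularity $\le k-1$. By Hochster's formula, $\wt H_{k-1}$ vanishes on all its induced subcomplexes. By Mayer--Vietoris, $\wt H_{k-1}(L_W)\to\wt H_{k-1}(L_{W\cup v})$ is therefore injective. Moreover $\wt H_{k-1}(L)=0$, as $L$ contains $\Delta$ and has the same $(k-1)$-skeleton. So $\wt H_{k-1}(L_W)=0$ for all $W\supset\E$.

If $d>2k$, then $L$ and $\Delta$ have the same $k$-skeleton by \eqref{eq:size}, and we take $\E'=\E$.

If $d=2k$, the $k$-faces $F\in L\setminus\Delta$ lie in $\E$, and their boundaries span $\wt H_{k-1}(\Delta_W)$ for every $W\supset\E$. Each such $F$ has a tame vertex $v_F$ with $F\cup v_F\in L$, and $v_F*\partial F\subset\Delta$ by \eqref{eq:size}. By \cite[Corollary 6.5]{Adi}, $\dim\wt H_{k-1}(\Delta_\E)\le g_k$. Choose a basis of this space among the classes $[\partial F]$, and add the corresponding vertices $v_F$ to $\E$.
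\end{proof}

\section{Interlude: Completing a simplicial fan}

To triangulate the region left over by $L$, we must extend a complex without subdividing it. That this can be done is classical \cite[Chapter I]{Bing}, \cite{Rohrer}. We need a bound on the size, so we give a proof, following Bing's idea of shielding each face with thin simplices.

\begin{lem}\label{lem:fan}
For every $D$ there is a constant $c$ with the following property. Every simplicial fan $\Sigma$ in $\R^D$ with at most $m$ cones, $m\ge2$, is an induced subfan of a complete simplicial fan with at most $m^c$ cones.
\end{lem}

Consider a simplicial complex with a vector attached to each vertex. A \Defn{crossing} is a nonzero linear dependence among these vectors whose positive support $F$ and negative support $G$ are both faces. The complex is realized as a simplicial fan exactly when it has no crossing.

\begin{proof}
We use induction on $D$, the case $D=0$ being trivial. Call a face $\sigma$ of a fan \Defn{surrounded} if its link, a fan in $\R^D/\langle\sigma\rangle$, is complete.

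\smallskip
\textbf{Shielding.} We construct fans $\Sigma=N_D\subset\dots\subset N_1$, each containing $\Sigma$ as an induced subfan, such that the faces of $\Sigma$ of cardinality $\ge j$ are surrounded in $N_j$.

Suppose $N=N_{j+1}$ is given. For each $\sigma\in\Sigma$ of cardinality $j$, the induction hypothesis gives a complete fan $\Phi_\sigma$ in which $\Lk_\sigma N$ is induced. Place each new vertex $w$ of $\Phi_\sigma$ at $b_\sigma+\varepsilon\wt w$, where $b_\sigma$ is the sum of the vectors of $\sigma$ and $\wt w\in\R^D$ is a fixed lift of $w$. Put
\[N_j:=N\cup\bigcup_\sigma\sigma*\Phi_\sigma .\]
The complex $N$ is induced in $N_j$, and the new vertices of any face come from a single $\Phi_\sigma$. We also note:
\begin{itemize}
\item[$(*)$] If a face $G$ has a new vertex $w$ from $\Phi_{\sigma'}$, and $G\cup\sigma'$ contains a face $\sigma\in\Sigma$ of cardinality $j$, then $\sigma=\sigma'$.
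\end{itemize}
Otherwise $\rho=\sigma\cup\sigma'$ is a face of $\Sigma$ of cardinality $>j$, hence surrounded in $N$. The link of $\rho\setminus\sigma'$ in $\Phi_{\sigma'}$ would then contain both the complete fan $\Lk_\rho N$ and the further vertex $w$, which is impossible.

We claim that $N_j$ is a fan for small $\varepsilon>0$. If not, there are crossings $\lambda_\varepsilon$ of norm one, with fixed supports $F$ and $G$, that converge to some $\lambda\ne0$ along a sequence $\varepsilon\to0$. Let the new vertices of $F$ come from $\Phi_\sigma$ and those of $G$ from $\Phi_{\sigma'}$, with $\sigma$ or $\sigma'$ empty if there are none. Let $s$ and $s'$ be the total weights of $|\lambda|$ on the new vertices of $F$ and $G$, and let $\mu$ and $\mu'$ be its restrictions to their old vertices. The nonnegative weights $\mu+s\mathbf 1_\sigma$ and $\mu'+s'\mathbf 1_{\sigma'}$ are supported on faces of $N$ and represent the same point. So they are equal.

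As $\mu$ and $\mu'$ have disjoint supports and $\lambda\ne0$, one of $s,s'$ is positive, say $s$. Then $\sigma\subset G\cup\sigma'$. By $(*)$, either $\sigma'=\sigma$, or $G$ is a face of $N$ containing $\sigma$. In both cases $F$ and $G$ lie in $\sigma*\Phi_\sigma$. Reducing $\lambda_\varepsilon$ modulo $\langle\sigma\rangle$ gives a crossing of $\Phi_\sigma$, nonzero because $F$ has a new vertex. This contradiction proves the claim.

\smallskip
\textbf{Filling.} Now let $N=N_1$, and let $N^\circ$ be its subfan induced on the vertices not in $\Sigma$. Every face with a vertex in $\Sigma$ is surrounded, so the topological boundary of the support $|N|$ lies in $|N^\circ|$. For each cone of $N$, extend its generators to a basis and take the $D$ coordinate hyperplanes. Let $\mathcal A$ be a barycentric subdivision of the fan cut out by all these hyperplanes. It has at most $(2D\cdot\#N)^D$ maximal cones, and each cone of $N$ is a union of cones of $\mathcal A$.

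Every cone of $N$ is a join $\sigma*\tau$ with $\sigma\in\Sigma$ and $\tau\in N^\circ$. Subdivide it into the cones $\sigma*\tau'$, where $\tau'\in\mathcal A$ lies in $\tau$. Then add the cones of $\mathcal A$ not contained in $|N|$. A face of an added cone is either added itself, or lies in the boundary of $|N|$ and hence in $|N^\circ|$. So our collection of cones is closed under taking faces, and their relative interiors partition $\R^D$. It is a complete simplicial fan in which $\Sigma$ is induced.

There were at most $D$ steps, and each increased the number of cones at most polynomially.
\end{proof}

\section{The stable generalized lower bound theorem}

A \Defn{triangulation} of a simplicial polytope $P$ is a geometric simplicial complex with support $P$ and boundary complex $\partial P$. Interior vertices are allowed, and count as interior faces.

\begin{thm}\label{thm:stab}
For every $d$ there is a constant $c>0$ such that the following holds for all simplicial $d$-polytopes $P$ and all $2\le k\le d/2$.
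\begin{compactenum}[\rm (A)]
\item Every triangulation of $P$ has at least $g_k$ interior faces of dimension $\le d-k$.
\item Some triangulation of $P$ has at most $c\,g_k^{\,c}$ interior faces of dimension $\le d-k$, and none of them contains a tame vertex.
\end{compactenum}
\end{thm}

Claim (A) is the classical direction, and follows from \eqref{eq:DS}. For (B), let $\Delta=\partial P$ and place $P$ in $\R^d\times\{1\}$. Tameness is a combinatorial notion, so the vertices of $P$ need not be generic. The first half of the next proof is the dimension count of \cite{McM} and \cite[Lemma 4.2]{MN}.

\begin{lem}\label{lem:embedded}
The convex hulls of the faces of $L$ realize $L$ as a geometric simplicial complex in $P$.
\end{lem}

\begin{proof}
We must exclude crossings. Every linear dependence is a sum of minimal dependences that agree with it in sign, so every crossing is a sum of minimal crossings. Let $F,G$ be the supports of a minimal crossing, so that $\#F+\#G\le d+2$. Neither lies in $\Delta$: if $F$ did, then the face $\operatorname{conv}F$ of $P$ would contain a relative interior point of $\operatorname{conv}G$, and hence all of $G$. By \eqref{eq:size}, this forces
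\begin{equation}\label{eq:cross}
d=2k,\qquad\#F=\#G=k+1,\qquad F\cup G\subset\E .
\end{equation}
In particular $F\cup G$ is a circuit with $d+2$ elements, and spans $\R^{d+1}$. Choose a tame vertex $v$ with $F\cup v\in L$. There is a dependence on $F\cup G\cup v$ that is positive at $v$. Adding a small multiple of it to our crossing gives a crossing with supports $F\cup v$ and $G$. One of the minimal summands of the latter involves $v$, which contradicts \eqref{eq:cross} for that summand.
\end{proof}

Since $\partial P\subset|L|$, the set $U:=P\setminus|L|$ is open in $\R^d\times\{1\}$.

\begin{lem}\label{lem:frontier}
The topological boundary of $U$ lies in $|L_\E|$.
\end{lem}

\begin{proof}
The boundary lies in $|L|$. Let $q$ be a relative interior point of a face $F\in L$ with a tame vertex $v$. We show that $|L|$ contains all points of $P$ near $q$.

Projection from $v$ realizes $\Lk_vL$ inside the vertex figure of $P$ at $v$. This realization is acyclic and contains the boundary of the vertex figure. If it missed a point, it would retract onto that boundary; so it covers the vertex figure. Thus $P$ is covered by the finitely many closed cones with apex $v$ spanned by the simplices $G\in L$ containing $v$. A point of $P$ close to $q$ lies in one of these cones that also contains $q$, and then $G\supset F$. The barycentric coordinate of $v$ with respect to $G$ is positive at $q$, hence near $q$. So the point lies in the simplex $G$ itself.
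\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:stab}(B)}]
If $\E$ is empty, then so is $U$, by Lemma~\ref{lem:frontier}. So $L$ triangulates $P$, and by \eqref{eq:size} it has no interior faces of dimension $\le d-k$.

Otherwise $g_k\ge1$, by Theorem~\ref{thm:main}. The fan over $L_\E$ has at most $m=(\#\E+1)^{d+1}$ cones. Complete it to a fan $\Phi$ by Lemma~\ref{lem:fan}. By Lemma~\ref{lem:frontier}, the relative interior of each cone of $\Phi$ is contained in the open cone over $U$ or disjoint from it. The cones of the first kind meet $\R^d\times\{1\}$ in simplices whose relative interiors partition $U$. Each face of such a simplex is of the same kind or belongs to $L_\E$. So adding these simplices to $L$ gives a triangulation of $P$.

By \eqref{eq:size}, each of its interior faces of dimension $\le d-k$ is an added simplex or lies in $L_\E$. Such a face has no tame vertex, and it spans a cone of $\Phi$. The number of these faces is thus polynomial in $m$, and $m\le((3d+4)g_k+1)^{d+1}$ by Theorem~\ref{thm:main}.
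\end{proof}

\begin{rem}
The exponent must depend on $d$. By \eqref{eq:DS}, every triangulation has at least $g_k+\dots+g_{\lfloor d/2\rfloor}$ interior $(d-k)$-faces, and for cyclic polytopes this is of order $g_k^{\lfloor d/2\rfloor/k}$. Our exponent is much larger. We do not know whether a bound linear in $g_k+\dots+g_{\lfloor d/2\rfloor}$ holds.
\end{rem}

\section{The case $g_k=1$}\label{sec:one}

Let $\Delta$ have $g_k=1$ and no missing faces of dimension $>d-k$. If $d>2k$, or if there is a missing $k$-face, Novik and Zheng \cite{NZ1} showed that $\Delta$ is the join of $\partial\sigma^{d-k}$ with a $(k-1)$-sphere, or the join of two boundaries of simplices. The following theorem covers the remaining case. For $k\le3$ it is contained in \cite{NN,NZ1}.

\begin{thm}\label{thm:one}
Let $\Delta$ be a $(2k-1)$-sphere without missing faces of dimension $\ge k$. Then $g_k=1$ if and only if
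\[\Delta\cong\partial\sigma^{j_1}*\partial\sigma^{j_2}*\partial\sigma^{j_3},\qquad j_1+j_2+j_3=2k,\quad j_1,j_2,j_3\le k-1.\]
\end{thm}

\begin{lem}\label{lem:two}
If $\Delta$ is as in Theorem~\ref{thm:one} and $g_k=1$, then $g_{k-1}(\Lk_v\Delta)\le2$ for every vertex $v$.
\end{lem}

\begin{proof}
Write $A=A(\Delta)$ and $A^v=A(\St_v\Delta)$. Let $Q$ be the kernel of $A\to A^v$, and $\bar Q=Q/\omega Q$. The ideal $Q$ is generated by the monomials of the sets $F\setminus v$, where $F$ is a missing face containing $v$. These have degree $\le k-1$. The snake lemma gives exact sequences
\[\ker(\omega|A_{j-1})\longrightarrow\ker(\omega|A^v_{j-1})\longrightarrow\bar Q_j\longrightarrow(A/\omega A)_j .\]
For $j=k$ the second term vanishes, so $\dim\bar Q_k\le1$. As $\bar Q$ is generated in lower degrees, $\bar Q_k$ is spanned by a single product $aq$ with $a\in A_1$ and $q\in\bar Q_{k-1}$. Then $\bar Q_{k+1}=A_1aq\subset a\bar Q_k$ has dimension at most one as well. For $j=k+1$, the first two terms have dimensions $g_k=1$ and $g_{k-1}(\Lk_v\Delta)$, by the Lefschetz theorem and the symmetry of $h$-vectors. The claim follows.
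\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:one}}]
Assume $g_k=1$, and let $n=\#V$. Each vertex link equals its own $k$-clique complex, so by Proposition~\ref{prp:commute} its operators do not commute. Choose $a,b$ with $[Y_a^v,Y_b^v]\ne0$ for all $v$.

The operators $X_a$ and $X_b$ are self-adjoint for the nondegenerate symmetric form
\[A^v_{k-1}\times A^v_{k-1}\longrightarrow A^v_{2k-1}\cong\R,\qquad(\xi,\eta)\longmapsto\omega\xi\eta.\]
Their commutator is thus skew-adjoint, and has even rank. So the image of $[Y_a^v,Y_b^v]$ has dimension at least two. By Lemma~\ref{lem:Z}, it lies in $Z(a,b)\cap\Pm_{k-1}(\St_v\Delta)$. With Lemma~\ref{lem:two}, we get
\[g_{k-1}(\Lk_v\Delta)=2\quad\text{and}\quad\Pm_{k-1}(\St_v\Delta)\subset Z(a,b)\qquad\text{for all }v.\]
Partition of unity now gives $g_{k-1}\le\dim Z(a,b)\le3$, and McMullen's formula gives
\[2n=k+(k+2)g_{k-1}.\]
If $g_{k-1}\le2$, then $n\le2k+1$ and $\Delta$ is the boundary of a simplex, which is excluded. So $g_{k-1}=3$ and $n=2k+3$.

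Hence $\R[\Delta]$ is Gorenstein of codimension three. Let $e_1,\dots,e_r\le k$ be the cardinalities of the missing faces. The minimal free resolution is self-dual with last shift $n$, so its second shifts are $n-e_i>k$. Therefore
\begin{equation}\label{eq:hilb}
(1-t)^3\sum_jh_jt^j\ \equiv\ 1-\sum_{i=1}^rt^{e_i}\pmod{t^{k+1}}.
\end{equation}
Dividing by $1-t$ and comparing coefficients of $t^k$ gives $g_k-g_{k-1}=1-r$, so $r=3$. Three monomials that generate an ideal of height three are pairwise coprime. As $\Delta$ is not a cone, its three missing faces partition $V$, and $\Delta$ is a join as claimed.

Conversely, such a join satisfies \eqref{eq:hilb} with $e_i=j_i+1$. Dividing by $(1-t)^2$ gives $g_k=(k+1)-\sum_i(k-j_i)=1$.
\end{proof}

\begin{rem}
These joins exist for $k\ge3$, and all their $d+3$ vertices are wild. So the bound in Theorem~\ref{thm:main}(A) does not extend to $d=2k$. For $k\ge3$, the optimal constant in (B) lies between $d+3$ and $3d+4$; we have not determined it.
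\end{rem}

\end{document}
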